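\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ii{\mathrm{i}}
\newcommand\w{\wedge}
\newcommand\s{\sigma}
\newcommand\g{\gamma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\cb{\mathcal{B}}
\newcommand\cd{\mathcal{D}}
\newcommand\cl{\mathcal{L}}
\newcommand\cn{\mathcal{N}}
\newcommand\cp{\mathcal{P}}
\newcommand\cs{\mathcal{S}}
\newcommand\ct{\mathcal{T}}
\newcommand\cv{\mathcal{V}}
\newcommand\cx{\mathcal{X}}
\newcommand\cz{\mathcal{Z}}
\newcommand\minus{\smallsetminus}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
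\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Eight-dimensional real quadratic division algebras]{Normal forms for the eight-dimensional real quadratic division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a normal form for all eight-dimensional real quadratic (equivalently,
power-associative) division algebras. Its parameters range freely, and its redundancy is
determined: modulo a three-dimensional torus, a generic algebra occurs at most $6720$ times.

It follows that every such algebra can be deformed into the octonions through quadratic
division algebras. The space of dissident maps on $\R^7$ has exactly two components, and
each has the cohomology of $\R\PP^7$ over any field of characteristic other than $2,3,5,7$.
\end{abstract}

\maketitle

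\section{Introduction}

An algebra with identity element $e$ is \emph{quadratic} when the square of each element
$x$ lies in $\spann\{e,x\}$. The complex numbers, the quaternions and the octonions
$\mathbb{O}$ are the classical examples. Our algebras are real and finite-dimensional, so a
\emph{division algebra} is a non-zero algebra without zero divisors. Its dimension is one,
two, four or eight (Bott and Milnor \cite{bm}, Kervaire \cite{kervaire} 1958), and it is
quadratic precisely when it is power-associative \cite[Corollaire~2.27]{rochdi}.

The theory of quadratic division algebras rests on the following result of Osborn
(\cite{osborn} 1962). A quadratic algebra has a unique decomposition $\R e\oplus V$ for which
the product takes the form
\begin{equation}\label{mult}
(\alpha e+u)(\alpha' e+v)=\bigl(\alpha\alpha'-b(u,v)\bigr)e+\alpha v+\alpha' u+\eta(u,v),
\end{equation}
with $b$ a bilinear form on $V$ and $\eta:V\times V\to V$ an alternating bilinear map. It is
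a division algebra if and only if $b(v,v)>0$ for all $v\ne0$ and $\eta$ is
\emph{dissident}, that is, $\eta(u,v)\notin\spann\{u,v\}$ for all linearly independent
$u,v$. The term is due to Dieterich \cite{dissalg}, who also completed the classification in
dimension four \cite{zur}.

In dimension eight, where the isomorphism classes depend on $147$ parameters, only special
families have been described. The flexible algebras were classified in
\cite{bbo,malaga,nform}, and doubled algebras were studied in \cite{dili,lindberg}.
Dieterich, Fieseler and Lindberg \cite{liftings} attached a \emph{degree} to every dissident
map on $\R^7$, and described in terms of matrices the algebras of degree one, which depend on
$83$ parameters. Dieterich and Rubinsztein \cite{diru} proved that the degree is $1$, $3$ or
$5$, and pointed out that no such description is known in the two remaining cases. Darp\"o
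and Rochdi \cite{dr} classified the four-dimensional power-commutative division algebras by
reducing them to quadratic ones. Their reduction also applies to a large class of
eight-dimensional algebras, but there it ends at the same open problem.

In this article we describe all eight-dimensional quadratic division algebras, whatever their
degree. Section~\ref{sec:lemmata} translates the problem into one about linear spaces of
symplectic forms on $\R^8$. Section~\ref{sec:marking} establishes the normal form
(Theorem~\ref{main}), and Section~\ref{sec:top} treats deformations (Theorem~\ref{deform}).
Both depend on a contraction principle, Theorem~\ref{contract}, which is proved in
Section~\ref{sec:proof}.

We now write down the normal form. Let $A=\C^4$ and $W=\R\times\C^3$, both regarded as real
Euclidean spaces. An alternating $\R$-bilinear map $\s:A\times A\to W$ is called
\emph{regular} if $\s(x,y)\neq0$ whenever $x,y$ are linearly independent over $\R$. Let $\cb$
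be the set of triples $\beta=(e,V,b)$, where $e\in A$ is a unit vector, $V\subset A$ a real
hyperplane not containing $e$, and $b$ a bilinear form on $V$ with $b(v,v)>0$ for $v\ne0$. If
$\s$ is regular then $\s(e,\cdot):V\to W$ is bijective, so the equation
\begin{equation}\label{eta}
\s(e,\eta(u,v))=\s(u,v)
\end{equation}
defines a map $\eta:V\times V\to V$. We denote the resulting algebra \eqref{mult} by
$A(\s,\beta)$.

Let $w_0,\dots,w_3$ be the coordinates of $\C^4$, and consider the five-dimensional convex
set
\[
\Gamma=\bigl\{\g\in\C^3 \bigm| \im(\g_1+\g_2+\g_3)=0,\ |\im(\g_j-\g_k)|<\pi
\text{ for all }j,k\bigr\}.
\]
For $\g\in\Gamma$, define $\s_\g:A\times A\to W$ by its four components
\[
\frac{\ii}{2}\sum_{m=0}^3w_m\w\bar w_m,\qquad
w_0\w w_j+\exp(\g_j)\,\bar w_k\w\bar w_l\quad(j=1,2,3),
\]
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. For $j<k$ and $\{j,k,l\}=\{1,2,3\}$
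put $U_{jk}=\spann_\C\{w_0\w\bar w_l,\,w_j\w\bar w_k\}$, and let
\[
U_1=\C\,\bar w_2\w\bar w_3+U_{12}+U_{13},\qquad
U_2=\C\,\bar w_3\w\bar w_1+U_{23},\qquad U_3=\C\,\bar w_1\w\bar w_2 .
\]
Listing again the four components, we define three real vector spaces of alternating maps
$A\times A\to W$:
\begin{align*}
M_1&=\re U_1\times 0\times(U_1+\bar U_1)\times(U_1+\bar U_1), &\dim M_1&=50,\\
M_2&=\re U_2\times U_{12}\times0\times(U_2+\bar U_2), &\dim M_2&=22,\\
M_3&=\re U_3\times U_{13}\times U_{23}\times0, &\dim M_3&=10.
\end{align*}
If $\s$ is regular and $a:A\times A\to W$ is any alternating map, let $\rho(\s;a)$ be the
largest $s>0$ such that $a(x,y)=-s\,\s(x,y)$ for some linearly independent $x,y$, and put
$\rho(\s;a)=0$ if there is no such $s$. The maximum exists by compactness. Given
$\g\in\Gamma$ and $a_k\in M_k$, set
\begin{equation}\label{rec}
\s^3=\s_\g,\qquad \s^{k-1}=\s^k+\frac{a_k}{1+\rho(\s^k;a_k)}\quad(k=3,2,1).
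\end{equation}
We shall see that $\s_\g$ is regular, and it is then clear that all $\s^k$ are regular. Let
$\cn$ be the set of maps $\s^0$ so obtained. Finally, let $T$ be the torus of diagonal
matrices in $\mathrm{SU}(4)$. Its action on $\cn\times\cb$ is described in
Section~\ref{sec:marking}. There we also define the \emph{markings} of an algebra: these are
triples of commuting complex structures, found by solving three determinantal systems of
equations in succession.

\begin{thm}\label{main}
\begin{enumerate}
\item The eight-dimensional quadratic division algebras are, up to isomorphism, precisely the
algebras $A(\s,\beta)$ with $\s\in\cn$ and $\beta\in\cb$.
\item The recursion \eqref{rec} is a bijection
$\Gamma\times M_3\times M_2\times M_1\to\cn$. The set $\cn$ consists of all regular maps of
the form $\s_\g+a$ with $\g\in\Gamma$ and $a\in M_1+M_2+M_3$.
\item Let $B$ be an eight-dimensional quadratic division algebra. The $T$-orbits of pairs
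$(\s,\beta)\in\cn\times\cb$ with $A(\s,\beta)\simeq B$ correspond bijectively to the
$\Aut(B)$-orbits of markings of $B$. If the dissident map of $B$ lies outside a certain
semi-algebraic set of positive codimension, then $B$ has exactly $84\cdot20\cdot4=6720$
markings.
\end{enumerate}
\end{thm}

Let $\cd$ be the space of dissident maps on $\R^7$, an open subset of $\R^{147}$. It contains
the set $\cv$ of \emph{vector products}, defined by $\eta(u,v)\perp u,v$ and
$|\eta(u,v)|=|u\w v|$. A vector product, together with the scalar product as $b$, gives the
algebra $\mathbb{O}$. Hence $\cv\simeq\mathrm{O}(7)/G_2$, which is a union of two copies of
$\R\PP^7$ (see \cite{harvey}).

\begin{thm}\label{deform}
\begin{enumerate}
\item Every eight-dimensional quadratic division algebra is joined to a copy of $\mathbb{O}$
by a continuous path of quadratic division algebra structures on the same vector space.
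\item The space $\cd$ has exactly two connected components.
\item If $F$ is a field of characteristic different from $2,3,5,7$, then the restriction map
$H^*(\cd;F)\to H^*(\cv;F)$ is an isomorphism.
\end{enumerate}
\end{thm}

Buchanan \cite{buchanan} and Gluck, Warner and Yang \cite{gwy} showed that the projective
plane and the sphere fibration defined by a division algebra are topologically the classical
ones. Those statements do not provide a path of algebras.

Three limitations should be noted. The list in Theorem~\ref{main} is complete but not
irredundant. We do not know whether $\cv\subset\cd$ is a homotopy equivalence. We also leave
open the deformation problem for eight-dimensional division algebras in general.

To state the contraction principle, let $\La$ be the space of real alternating bilinear forms
on $A$. A \emph{regular system} is a seven-dimensional subspace $E\subset\La$ all of whose
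non-zero elements are non-degenerate. Let $J$ be a complex structure on the real vector space
$A$. Then $\La=\La^+\oplus\La^-$, where $\om\in\La^\pm$ means $\om(Jx,Jy)=\pm\om(x,y)$, and
we write
\[
D_t\om=\om^++t\om^-\qquad(t\in\R).
\]
A complex-valued alternating form $\Om$ is \emph{$J$-bilinear} if $\Om(Jx,y)=\ii\Om(x,y)$. If
moreover $\Om\ne0$, we call the plane $P=\re(\C\Om)\subset\La^-$ a \emph{$J$-pencil}. It
determines $\Om$ up to a complex scalar. We say that $J$ is \emph{adapted} to $E$ if $E$
contains a $J$-pencil.

\begin{thm}\label{contract}
Let $E$ be a regular system containing a $J$-pencil $P$. Then $E_t=P+D_tE$ is a regular
system for every $t\in[0,1]$.
\end{thm}

We call $E_0$ the \emph{contraction of $E$ along $J$}. Since $\dim E_0=7$, the space $D_0E$
has dimension five, and therefore
\begin{equation}\label{kernel}
E\cap\La^-=P .
\end{equation}
So $P$ is determined by $E$ and $J$, and $E_t$ depends continuously on $(E,J,t)$.

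We use the following notation. The regular systems form an open subset $\cs$ of the
Grassmannian of seven-dimensional subspaces of $\La$. For a vector-valued alternating map
$\s$ on $A$, the space of forms $\ell\circ\s$, with $\ell$ a real linear functional, is
denoted by $E(\s)$. A subscript $\C$ indicates complexification. An element of $\La_\C$ is
viewed both as a complex-valued form on $A$ and as a complex bilinear form on $A_\C$; its
rank and kernel refer to the latter. Standard facts on semi-algebraic sets can be found in
\cite{bcr}.

\section{Lemmata}\label{sec:lemmata}

Regular systems are known in another guise, as the non-singular two-step nilpotent Lie
algebras of type $(7,8)$. Our first lemma is standard in that theory; see \cite{lo}.

\begin{lma}\label{regular}
A subspace $E\subset\La$ of dimension at most seven is a regular system if and only if there
are no linearly independent $x,y\in A$ with $\om(x,y)=0$ for all $\om\in E$. In particular,
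$\s$ is regular if and only if $E(\s)\in\cs$.
\end{lma}

\begin{proof}
For $x\ne0$, consider the map $E\to(A/\R x)^*$, $\om\mapsto\om(x,\cdot)$. Its target has
dimension seven. The stated condition says that all these maps are surjective. This holds if
and only if $\dim E=7$ and they are all injective.
\end{proof}

\begin{lma}\label{dict}
Fix a decomposition $A=\R e\oplus V$. The rule \eqref{eta} defines a homeomorphism
$E(\s)\mapsto\eta$ from $\cs$ to the space of dissident maps on $V$. If $|e|=1$, $V=e^\perp$
and $|\s(x,y)|=|x\w y|$ for all $x,y$, then $\eta$ is a vector product.
\end{lma}

\begin{proof}
Given an alternating map $\eta$ on $V$, define $\s_\eta:A\times A\to V$ by
\[
\s_\eta(x,y)=\alpha v-\alpha'u+\eta(u,v)\qquad\text{for }x=\alpha e+u,\ y=\alpha'e+v .
\]
If $u,v$ are dependent, then $x\w y=e\w\s_\eta(x,y)$, so $\s_\eta(x,y)$ vanishes only for
dependent $x,y$. If $u,v$ are independent, then $\s_\eta(x,y)$ vanishes for some
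$\alpha,\alpha'$ exactly when $\eta(u,v)\in\spann\{u,v\}$. Hence $E(\s_\eta)\in\cs$ if and
only if $\eta$ is dissident. Conversely, every regular system is of the form $E(\s)$, with
$\s$ unique up to $\GL(W)$. Composing $\s$ with the inverse of $\s(e,\cdot):V\to W$ gives
$\s_\eta$, where $\eta$ is as in \eqref{eta}. The two constructions are continuous and
mutually inverse.

Under the last hypothesis, $\s(e,\cdot):V\to W$ is an isometry, so $|\eta(u,v)|=|u\w v|$.
Polarisation gives
$\langle\eta(u,v),v\rangle=\langle\s(u,v),\s(e,v)\rangle=\langle u\w v,e\w v\rangle=0$.
\end{proof}

Combined with Osborn's theorem, this identifies the quadratic division algebra structures on
$A$ with the quadruples $(E,e,V,b)$, where $E\in\cs$, $A=\R e\oplus V$ and $b(v,v)>0$ for
$v\neq0$. The identification commutes with the action of $\GL(A)=\GL_8(\R)$.

\begin{lma}\label{rank}
If the kernel of $\Om\in\La_\C$ contains no non-zero real vector, then $\Om$ has rank at
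least four. This applies to every non-zero $\Om\in E_\C$ when $E\in\cs$. The complex
structures adapted to $E$ correspond bijectively to the points $[\Om]\in\PP(E_\C)$ of rank
four, the pencil being $\re(\C\Om)$.
\end{lma}

\begin{proof}
Let $N\subset A_\C$ be the kernel. If $N\cap A=0$ then $N\cap\bar N=0$, so $\dim N\le4$. A
real vector in $N$ lies in the kernels of both $\re\Om$ and $\im\Om$, which gives the second
statement.

If $\Om\in E_\C$ has rank four, then $A_\C=N\oplus\bar N$. The operator $J$ acting as $-\ii$
on $N$ and as $\ii$ on $\bar N$ is a complex structure on $A$. Since $Jx-\ii x\in N$ for all
$x$, the form $\Om$ is $J$-bilinear. Conversely, if $E$ contains a $J$-pencil $\re(\C\Om)$,
then $\Om\in E_\C$, and its kernel contains, hence equals, the $(-\ii)$-eigenspace of $J$. By
\eqref{kernel}, $J$ determines $[\Om]$.
\end{proof}

Let $0\le k\le3$. For commuting complex structures $J_1,\dots,J_k$ on $A$, denote by $\La_k$
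the space of forms in $\La$ that are invariant under all of them. We say that
$J_1,\dots,J_k$ \emph{split} $E\in\cs$ if
\[
E=P_1\oplus\dots\oplus P_k\oplus H,
\]
where $H\subset\La_k$, and each $P_j$ is a $J_j$-pencil whose elements are invariant under
$J_l$ for all $l\ne j$. Then $H=E\cap\La_k$ and $\dim H=7-2k$. Let $\cs_k$ be the space of
such tuples $(E;J_1,\dots,J_k)$. In particular, $\cs_0=\cs$.

For $j=1,2,3$, let $I_j$ be the complex structure on $A=\C^4$ that multiplies the coordinates
$w_0,w_j$ by $\ii$ and the other two by $-\ii$.

\begin{lma}\label{eigen}
If $(E;J_1,\dots,J_k)\in\cs_k$, then $(J_1,\dots,J_k)$ is conjugate under $\GL(A)$ to
$(I_1,\dots,I_k)$. The spaces $\cs_0,\cs_1,\cs_2,\cs_3$ are manifolds of dimension $147$,
$97$, $75$, $65$ respectively.
\end{lma}

\begin{proof}
For $\epsilon\in\{\pm1\}^k$, let $A_\epsilon\subset A_\C$ be the subspace on which each $J_j$
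acts as $\epsilon_j\ii$. A non-zero form in $P_j$ is non-degenerate, and pairs $A_\epsilon$
only with the space $A_{\epsilon'}$ for which $\epsilon'_j=\epsilon_j$ and
$\epsilon'_l=-\epsilon_l$ for $l\ne j$. Also $\bar A_{\epsilon'}=A_{-\epsilon'}$. So
$\dim A_\epsilon$ is unchanged when one sign is reversed, and all $A_\epsilon$ have dimension
$2^{3-k}$. The same is true for $(I_1,\dots,I_k)$, and conjugacy follows.

Clearly $\dim\cs_0=7\cdot21$. For $k=1,2,3$, the conjugacy class has dimension
$64-2^{6-k}$. Over each of its points, every $P_j$ varies in a complex projective space of
dimension $5$, $3$, $1$ respectively, and $H$ in a Grassmannian of $\La_k$, where
$\dim\La_k=16,8,4$. Regularity is an open condition. The dimensions are therefore
$32+10+55$, $48+12+15$ and $56+6+3$. (The spaces are non-empty by Proposition~\ref{bottom}
below.)
\end{proof}

The next lemma is the source of adapted complex structures. Put $d_1=84$, $d_2=20$ and
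$d_3=4$.

\begin{lma}\label{det}
Let $1\le k\le3$ and $(E;J_1,\dots,J_{k-1})\in\cs_{k-1}$, with $H=E\cap\La_{k-1}$. Let $X$ be
the open subset of $\PP((\La_{k-1})_\C)$ consisting of forms with no non-zero real vector in
their kernel, and let $Z\subset X$ be the set of forms of rank four.
\begin{enumerate}
\item The set $Z$ is a complex submanifold of $X$. It is the intersection of $X$ with a
projective variety of codimension $8-2k$ and degree $d_k$.
\item There is a complex structure $J_k$ adapted to $E$ whose pencil lies in $H$. Every such
$J_k$ commutes with $J_1,\dots,J_{k-1}$.
\end{enumerate}
\end{lma}

\begin{proof}
1. By Lemma~\ref{rank}, $X$ contains no form of rank less than four. For $k=1$, we take the
variety of skew-symmetric $8\times8$-matrices of rank at most four. It has codimension $6$
and degree $84$ \cite{ht}, and is smooth where the rank is four.

For $k=2$, the space $(\La_1)_\C=A_+^*\otimes A_-^*$ consists of $4\times4$-matrices, and the
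rank of a form is twice that of its matrix. The matrices of rank at most two form a variety
of codimension $4$ and degree $20$ \cite[Chapter~14]{fulton}, smooth where the rank is two.

For $k=3$, we have
$(\La_2)_\C=(A_{++}^*\otimes A_{--}^*)\oplus(A_{+-}^*\otimes A_{-+}^*)$, so a form is a pair
of $2\times2$-matrices. On $X$ neither matrix vanishes, because
$A_\epsilon\oplus A_{-\epsilon}$ contains non-zero real vectors. Thus $Z$ is defined in $X$
by the vanishing of the two determinants. These equations define a variety of codimension $2$
and degree $4$, smooth where both matrices are non-zero.

2. The linear space $\PP(H_\C)$ has dimension $8-2k$, so it meets the variety in~(1). It is
contained in $X$, so it meets $Z$. Now apply Lemma~\ref{rank}. The kernel of a form in
$H_\C$ is invariant under $J_1,\dots,J_{k-1}$. Hence so are both eigenspaces of $J_k$.
\end{proof}

\section{Algebras with a marking}\label{sec:marking}

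In this section we prove Theorem~\ref{main}. We contract a regular system three times,
classify the possible results, and then recover what each contraction has removed.

For $k=1,2,3$, let $\ct_k$ be the space of tuples $(E;J_1,\dots,J_k)$ such that
$(E;J_1,\dots,J_{k-1})\in\cs_{k-1}$ and $J_k$ is adapted to $E$, with pencil
$P_k\subset E\cap\La_{k-1}$. Then $\cs_k\subset\ct_k$. Forgetting $J_k$ and contracting along
$J_k$ give maps
\[
\cs_{k-1}\xleftarrow{\ p_k\ }\ct_k\xrightarrow{\ r_k\ }\cs_k,\qquad
r_k(E;J_1,\dots,J_k)=(E_0;J_1,\dots,J_k).
\]

\begin{lma}\label{retract}
The map $p_k$ is surjective. The map $r_k$ takes its values in $\cs_k$, and $E\mapsto E_t$
defines a deformation retraction of $\ct_k$ onto $\cs_k$.
\end{lma}

\begin{proof}
Surjectivity is Lemma~\ref{det}(2). Write $E=P_1\oplus\dots\oplus P_{k-1}\oplus H$ and form
$D_t$ with respect to $J_k$. Since the complex structures commute, $D_t$ preserves both
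$J_j$-invariance and $J_j$-bilinearity. By Theorem~\ref{contract} and \eqref{kernel},
\[
E_t=D_tP_1\oplus\dots\oplus D_tP_{k-1}\oplus(P_k+D_tH)
\]
is thus a splitting of a regular system, and $(E_t;J_1,\dots,J_k)\in\ct_k$ for $t\in[0,1]$.
The forms in $D_0P_j$ and $D_0H$ are $J_k$-invariant, so $J_1,\dots,J_k$ split $E_0$. If they
already split $E$, then $E_t=E$ for all $t$.
\end{proof}

A \emph{marking} of $E\in\cs$ is a triple $(J_1,J_2,J_3)$ such that
\[
(E^{k-1};J_1,\dots,J_k)\in\ct_k\qquad(k=1,2,3),
\]
where $E^0=E$ and $E^k$ is the contraction of $E^{k-1}$ along $J_k$. A marking of a quadratic
division algebra is a marking of its regular system. By Lemma~\ref{retract}, markings always
exist, and $(E^3;J_1,J_2,J_3)\in\cs_3$.

\begin{prop}\label{bottom}
The maps $\s_\g$, $\g\in\Gamma$, are regular, and $|\s_0(x,y)|=|x\w y|$ for all $x,y\in A$.
The assignment $(g,\g)\mapsto g\cdot(E(\s_\g);I_1,I_2,I_3)$ induces a homeomorphism
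\[
\GL(A)/(\R_{>0}\cdot T)\times\Gamma\to\cs_3 .
\]
\end{prop}

Before the proof, we introduce weights. Each of the eight linear forms $z=w_m,\bar w_m$
satisfies $z\circ I_j=\epsilon_j\ii z$, and each sign vector $\epsilon\in\{\pm1\}^3$ occurs
once. The \emph{weight} of a monomial $z\w z'$ is $\mu=(\epsilon+\epsilon')/2$. It has at
most two non-zero entries. A form is $I_j$-invariant if and only if all its monomials have
$\mu_j=0$, and $I_j$-bilinear if and only if they all have $\mu_j=1$. Let
$\delta_1,\delta_2,\delta_3$ be the standard basis of $\mathbb{Z}^3$. By inspection:
\begin{itemize}
\item the monomials of weight $0$ are the $w_m\w\bar w_m$, and those of weight $\delta_j$ are
$w_0\w w_j$ and $\bar w_k\w\bar w_l$, where $\{j,k,l\}=\{1,2,3\}$;
\item $U_{jk}$ is spanned by the monomials of weight $\delta_j\pm\delta_k$;
\item $U_k$ is spanned by the monomials other than $w_0\w w_k$ for which
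$\mu_1=\dots=\mu_{k-1}=0$ and $\mu_k=1$.
\end{itemize}

\begin{proof}
By Lemma~\ref{eigen}, it is enough to study regular systems split by $I_1,I_2,I_3$. Such a
system is spanned by a form $\om$ and the real and imaginary parts of forms $\Om_j$, where
\[
\om=\frac\ii2\sum_m h_m\,w_m\w\bar w_m,\qquad \Om_j=w_0\w w_j+c_j\,\bar w_k\w\bar w_l
\]
and $(j,k,l)$ is cyclic. Non-degeneracy forces all coefficients to be non-zero, which has
allowed us to normalise those of $w_0\w w_j$. Here $h_m\in\R$ and $c_j\in\C$. We claim that
the span of these forms is regular if and only if the $h_m$ have a common sign and the convex
hull of $c_1,c_2,c_3$ does not contain $0$.

Put $z_{mn}=x_my_n-x_ny_m$. Then $\Om_j(x,y)=z_{0j}+c_j\bar z_{kl}$, and
\begin{gather}
z_{01}z_{23}+z_{02}z_{31}+z_{03}z_{12}=0,\label{pluecker}\\
\om(x,y+\lambda x)=\om(x,y)+(\im\lambda)\sum\nolimits_m h_m|x_m|^2
\qquad(\lambda\in\C).\label{shift}
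\end{gather}
Assume the two conditions, and suppose that all the forms vanish on $(x,y)$, with $x\ne0$.
Then \eqref{pluecker} gives $\sum c_j|z_{kl}|^2=0$. So all $z_{mn}$ vanish, and
$y=\lambda x$ with $\lambda\in\C$. By \eqref{shift}, $\lambda$ is real. This proves
regularity.

If the $h_m$ have different signs, choose $x\ne0$ with $\sum h_m|x_m|^2=0$. All the forms
then vanish on $(x,\ii x)$. If the $h_m$ have a common sign but $0$ lies in the convex hull,
choose $z_{23},z_{31},z_{12}$, not all zero, with $\sum c_j|z_{kl}|^2=0$, and put
$z_{0j}=-c_j\bar z_{kl}$. These numbers satisfy the Pl\"ucker relation \eqref{pluecker}, so
they come from vectors $x,y$ independent over $\C$. Adding a multiple of $x$ to $y$ preserves
them, and by \eqref{shift} we can arrange that $\om(x,y)=0$. The claim follows.

The centraliser of $I_1,I_2,I_3$ in $\GL(A)$ consists of the complex diagonal matrices. Using
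it, and rescaling $\om$, we make all $h_m$ equal to $1$. The diagonal matrices that preserve
the line $\R\om$ are then the positive multiples of the unitary ones,
$\operatorname{diag}(u_0,\dots,u_3)$. Substituting such a matrix multiplies every $c_j$ by
the same number $(u_0u_1u_2u_3)^{-1}$. The condition on the $c_j$ says that they lie in an
open half-plane bounded by a line through $0$. Equivalently, their arguments can be chosen to
differ pairwise by less than $\pi$, and these differences are then uniquely determined. Hence
exactly one common rotation brings $(c_j)$ to the form $(\exp\g_j)$ with $\g\in\Gamma$, and
$\g$ is unique. The map in the proposition is therefore a continuous bijection between
manifolds of dimension $65$, and so a homeomorphism.

Finally, let $\g=0$ and $\zeta=\sum\bar x_my_m$. By \eqref{pluecker} and Lagrange's identity,
\[
|\s_0(x,y)|^2=(\im\zeta)^2+\sum_{m<n}|z_{mn}|^2=|x|^2|y|^2-(\re\zeta)^2=|x\w y|^2.\qedhere
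\]
\end{proof}

Next we determine the fibres of $r_k$.

\begin{prop}\label{fibre}
Let $1\le k\le3$, and let $\s=\s_\g+\sum_{j>k}a_j$ with $\g\in\Gamma$ and $a_j\in M_j$.
\begin{enumerate}
\item If $a\in M_k$ and $\s+a$ is regular, then $(E(\s+a);I_1,\dots,I_k)\in\ct_k$, and
$E(\s+a)_t=E(\s+ta)$ with respect to $I_k$.
\item For $a\in M_k$, the map $\s+a$ is regular if and only if $\s$ is regular and
$\rho(\s;a)<1$.
\item If $(E;I_1,\dots,I_k)\in\ct_k$ and the contraction of $E$ along $I_k$ is $E(\s)$, then
$E=E(\s+a)$ for a unique $a\in M_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\s=(\om,\Om_1,\Om_2,\Om_3)$. The list of weights shows the following. For $j\le k$,
the form $\Om_j$ is $I_j$-bilinear, and it is $I_l$-invariant for all $l\le k$ with $l\ne j$.
The forms $\om$ and $\Om_j$, $j>k$, are invariant under $I_1,\dots,I_k$. Moreover,
$\Om_k\in w_0\w w_k+U_k$.

1. The same observations, with $k-1$ in place of $k$, show that $I_1,\dots,I_{k-1}$ split
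$E(\s+a)$. Adding $a$ does not change the component $\Om_k$, so $E(\s+a)$ contains the
$I_k$-pencil $P_k=\re(\C\Om_k)\subset\La_{k-1}$. The other components of $\s$ are
$I_k$-invariant, whereas every monomial occurring in $a$ has $\mu_k=\pm1$. This gives the
formula for $E(\s+a)_t$.

2. By (1) and Theorem~\ref{contract}, $\s+a$ is regular if and only if $\s+ta$ is regular for
all $t\in[0,1]$. This is the stated condition.

3. Write $E=P_1\oplus\dots\oplus P_{k-1}\oplus H$. The $I_k$-pencil of $E$ is contained in
$E(\s)$, so by \eqref{kernel} it is $P_k=\re(\C\Om_k)$. Likewise, $D_0$ maps $P_j$
isomorphically onto $\re(\C\Om_j)$ for $j<k$. It maps $H$ onto $E(\s)\cap\La_k$, with kernel
$P_k$.

For $j<k$, there is thus a unique $I_j$-bilinear form $\Om_j'\in E_\C$ with
$D_0\Om'_j=\Om_j$. The monomials of $\Om_j'-\Om_j$ have $\mu_j=1$ and $\mu_k=\pm1$, so this
difference lies in $U_{jk}$.

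Each of the forms $\om$ and $\Om_j$, $j>k$, has a preimage under $D_0$ in $H_\C$, unique
modulo $(P_k)_\C$. It differs from the given form by a combination of monomials with
$\mu_1=\dots=\mu_{k-1}=0$ and $\mu_k=\pm1$. As $\Om_k\in w_0\w w_k+U_k$, these monomials span
$(P_k)_\C\oplus U_k\oplus\bar U_k$. Hence there are unique preimages $\om'$ and $\Om_j'$ for
which the difference lies in $U_k+\bar U_k$. By uniqueness $\om'$ is real, so
$\om'-\om\in\re U_k$.

Put $\Om_k'=\Om_k$. Then $(\om',\Om_1',\Om_2',\Om_3')=\s+a$ with $a\in M_k$, and
$E=E(\s+a)$. Conversely, if $E=E(\s+a)$ with $a\in M_k$, then the components of $\s+a$ have
the properties that characterise these preimages. So $a$ is unique.
\end{proof}

The torus $T\subset\GL(A)$ acts on $\cb$ and on $\La_\C$ in the natural way. For
$u=\operatorname{diag}(u_0,\dots,u_3)\in T$ we set
\[
u\cdot(\om,\Om_1,\Om_2,\Om_3)=
(u\cdot\om,\ u_0u_1\,u\cdot\Om_1,\ u_0u_2\,u\cdot\Om_2,\ u_0u_3\,u\cdot\Om_3),
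\]
where $(u\cdot\Om)(x,y)=\Om(u^{-1}x,u^{-1}y)$. This action fixes every $\s_\g$, and
multiplies each monomial coefficient in $M_k$ by a character. It preserves $\rho$, and hence
$\cn$. Also $E(u\cdot\s)=u\cdot E(\s)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (2). By Proposition~\ref{fibre}(2), a map $\s_\g+a_3+a_2+a_1$ with
$a_k\in M_k$ is regular if and only if, successively,
\[
\rho(\s_\g;a_3)<1,\qquad\rho(\s_\g+a_3;a_2)<1,\qquad\rho(\s_\g+a_3+a_2;a_1)<1 .
\]
The sum determines $\g$ and the $a_k$, since in each component the four summands involve
different monomials. Now $\rho(\s;ta)=t\rho(\s;a)$ for $t\ge0$. Hence
$a\mapsto a/(1+\rho(\s;a))$ is a bijection from $M_k$ onto $\{a\in M_k\mid\rho(\s;a)<1\}$,
with inverse $a\mapsto a/(1-\rho(\s;a))$. This proves (2).

Each $A(\s,\beta)$ is a quadratic division algebra by Lemma~\ref{dict}. By
Proposition~\ref{fibre}(1), it carries the marking $(I_1,I_2,I_3)$. Conversely, let an
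algebra $B$ be given by $(E,e,V,b)$, and choose any marking. By Proposition~\ref{bottom},
after applying an element of $\GL(A)$ we may assume that the marking is $(I_1,I_2,I_3)$, that
$E^3=E(\s_\g)$, and that $|e|=1$. Proposition~\ref{fibre}(3), applied for $k=3,2,1$, gives
$E=E(\s)$ for a unique $\s\in\cn$. This proves (1).

An isomorphism $A(\s,\beta)\to A(\s',\beta')$ that preserves the marking $(I_1,I_2,I_3)$ maps
the third contraction of $E(\s)$ to that of $E(\s')$. By Proposition~\ref{bottom} it lies in
$\R_{>0}\cdot T$. Both identity elements are unit vectors, so it is an element $u\in T$. By
the uniqueness just noted, $(\s',\beta')=u\cdot(\s,\beta)$. Conversely, every $u\in T$ gives
such an isomorphism. So $(\cn\times\cb)/T$ is the set of isomorphism classes of marked
algebras, which is the first statement of (3).

It remains to count markings. All the spaces and maps involved are semi-algebraic. Call a
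semi-algebraic subset of $\cs_k$ \emph{small} if its dimension is less than $\dim\cs_k$. The
variety in Lemma~\ref{det}(1) meets a general linear space of complementary dimension in
exactly $d_k$ points, and the real points of a Grassmannian are Zariski dense. Therefore the
fibres of $p_k$ have exactly $d_k$ points outside a small set $C_{k-1}\subset\cs_{k-1}$.

Every point of $\cs_k$ is $\GL(A)$-equivalent to some $(E(\s);I_1,\dots,I_k)$ with $\s$ as in
Proposition~\ref{fibre}: continue contracting down to $\cs_3$, and argue as for (1). The
fibres of $r_k$ thus have dimension $\dim M_k$, which equals $\dim\cs_{k-1}-\dim\cs_k$ by
Lemma~\ref{eigen}. So $p_k(r_k^{-1}(C))$ is small whenever $C\subset\cs_k$ is. Outside the
small set
\[
C_0\cup p_1r_1^{-1}\bigl(C_1\cup p_2r_2^{-1}(C_2)\bigr),
\]
a regular system has exactly $d_1d_2d_3=6720$ markings.
\end{proof}

\begin{rmk}
A regular map $\s$ is the bracket of a non-singular two-step nilpotent Lie algebra
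$A\oplus W$, and $\s_0$ gives the octonionic Heisenberg algebra. The proof shows that every
non-singular Lie algebra of type $(7,8)$, in the sense of \cite{lo}, is isomorphic to one
whose bracket lies in $\cn$.
\end{rmk}

\section{The space of dissident maps}\label{sec:top}

Fix a unit vector $e\in A$, and identify $V=e^\perp$ isometrically with $\R^7$. By
Lemma~\ref{dict} we may identify $\cd$ with $\cs$. Let $f_k:\cs_k\to\cs$ be the map that
forgets the complex structures.

\begin{lma}\label{homotopy}
The map $f_3$ is homotopic to a map with values in $\cv$.
\end{lma}

\begin{proof}
We use the description of $\cs_3$ in Proposition~\ref{bottom}. Write $g=sg_0$, with $s$
positive definite symmetric and $g_0$ orthogonal. The formula
\[
(g,\g,t)\mapsto s^tg_0\cdot E(\s_{t\g})\qquad(0\le t\le1)
\]
depends only on the coset of $g$, and defines a homotopy ending in $f_3$. For $t=0$ its
values lie in $\cv$, by Lemma~\ref{dict} and the identity $|\s_0(x,y)|=|x\w y|$.
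\end{proof}

The following is a transfer argument of the usual kind.

\begin{lma}\label{transfer}
If $d_k\ne0$ in the field $F$, then $p_k^*:H^*(\cs_{k-1};F)\to H^*(\ct_k;F)$ is injective.
\end{lma}

\begin{proof}
As the point of $\cs_{k-1}$ varies, the spaces $\PP(H_\C)$, $X$ and $Z$ of Lemma~\ref{det}
form fibre bundles $\cp\subset\cx\supset\cz$. For $\cx$ and $\cz$, local triviality follows
from the conjugacy statement in Lemma~\ref{eigen}. Let $\pi:\cp\to\cs_{k-1}$ be the
projection, and put $n=8-2k$. Lemma~\ref{rank} identifies $\ct_k$ with $\cp\cap\cz$, and
$p_k$ with the restriction of $\pi$.

The closed submanifold $\cz\subset\cx$ has a complex normal bundle of rank $n$. Its Thom
class restricts to a class $\tau\in H^{2n}(\cp,\cp\minus\ct_k;F)$. Let $\bar\tau$ be the
image of $\tau$ in $H^{2n}(\cp;F)$. On each fibre $\PP(H_\C)$, the class $\bar\tau$ evaluates
to $d_k$. Indeed, a small displacement of this linear space stays inside $X$ and meets $Z$
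transversally in $d_k$ points, each of positive sign.

Suppose that $p_k^*\theta=0$. The closed semi-algebraic subset $\ct_k$ of the manifold $\cp$
is a deformation retract of an open neighbourhood $O$. So $\pi^*\theta$ comes from
$H^*(\cp,O;F)$. Since $O$ and $\cp\minus\ct_k$ cover $\cp$, we obtain
$\pi^*\theta\smile\bar\tau=0$. Integration along the fibres of $\pi$ gives $d_k\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
1. Choose a marking of $E\in\cs$. Theorem~\ref{contract} gives a path in $\cs$ from $E$ to
$E^3$, and Lemma~\ref{homotopy} continues it into $\cv$. Thus every dissident map can be
deformed into a vector product. At the same time, move $b$ along a straight line to the
scalar product. The resulting path of algebras \eqref{mult} ends in a copy of $\mathbb{O}$.

2. By the above, $\cs$ has at most two components. For $E\in\cs$, the volume forms
$\om\w\om\w\om\w\om$ with $\om\in E\minus\{0\}$ all define the same orientation of $A$. This
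orientation is locally constant on $\cs$, and it is reversed when a reflection is applied to
$E$. So there are exactly two components, each containing one component of $\cv$.

3. The map $f_k$ is the composite of the inclusion $\cs_k\subset\ct_k$, the map $p_k$, and
$f_{k-1}$. By Lemmas~\ref{retract} and~\ref{transfer}, $f_3^*$ is injective. By
Lemma~\ref{homotopy}, it factors through the restriction $H^*(\cd;F)\to H^*(\cv;F)$, which is
therefore injective too. Consequently, the cohomology of a component $\cd'$ of $\cd$ embeds
in $H^*(\R\PP^7;F)$, which is $F$ in degrees $0$ and $7$ and zero otherwise. The embedding is
onto unless the Euler characteristic $\chi(\cd')$ equals $1$.

Let $g\in\mathrm{SO}(7)$ be the rotation of order three of a plane $\Pi\subset\R^7$, fixing
$\Pi^\perp$ pointwise. Suppose that $g$ fixes $\eta$. For $v\in\Pi^\perp$, the map
$\eta(v,\cdot)$ commutes with $g$, so it preserves $\Pi$ and acts on $\Pi\simeq\C$ as a
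complex scalar. As $\dim\Pi^\perp=5$, this scalar vanishes for some $v\ne0$, and $\eta$ is
not dissident. Thus a group of order three acts freely on the semi-algebraic set $\cd'$. It
follows that $3$ divides $\chi(\cd')$, so $\chi(\cd')\ne1$.
\end{proof}

We return to the algebras of Darp\"o and Rochdi. An algebra is \emph{power-commutative} if
each of its elements generates a commutative subalgebra, and a non-zero idempotent is
\emph{omnipresent} if it belongs to all two-dimensional subalgebras. Given a quadratic
division algebra $B=\R e\oplus V$, a linear form $\varphi$ on $V$ and a real number
$\lambda\ne0$, define $S:B\to B$ by $Se=e$ and $Sv=\varphi(v)e+\lambda v$ for $v\in V$. Let
$B_{\varphi,\lambda}$ be $B$ with the product $x\circ y=(Sx)(Sy)$. By
\cite[Section~3]{dr}, the algebras $B_{\varphi,\lambda}$ are, up to isomorphism, exactly the
power-commutative division algebras with an omnipresent idempotent.

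\begin{cor}
The eight-dimensional power-commutative division algebras with an omnipresent idempotent are,
up to isomorphism, precisely the algebras $A(\s,\beta)_{\varphi,\lambda}$ with
$(\s,\beta)\in\cn\times\cb$. Each can be deformed, within this class, into $\mathbb{O}$ or
into the para-octonion algebra, whose product is $x\circ y=\bar x\bar y$.
\end{cor}

\begin{proof}
Apply Theorems~\ref{main}(1) and~\ref{deform}(1), and move $(\varphi,\lambda)$ linearly to
$(0,\lambda/|\lambda|)$.
\end{proof}

\section{Proof of Theorem~\ref{contract}}\label{sec:proof}

Of the preceding results, this section uses only Lemma~\ref{regular}. Let $E$ be a regular
system containing the $J$-pencil $P=\re(\C\Om)$. We regard $A$ as a complex vector space by
means of $J$, and fix a Hermitian metric on it. Since $\re\Om$ is non-degenerate, $\Om$ is a
complex symplectic form.

Let $\cl$ be the set of complex two-dimensional subspaces $L\subset A$ on which $\Om$
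vanishes. The Pl\"ucker embedding identifies $\cl$ with a smooth quadric in $\C\PP^4$. In
particular, $\cl$ is compact, connected and simply connected, $H^2(\cl;\mathbb{Q})$ is
spanned by the hyperplane class $h$, and $h^2\ne0$.

For $L\in\cl$, let $B_L$ be the exterior square of $L$ over $\R$. It has dimension six. If
$x,y$ is a unitary basis of $L$, the equation
\[
\xi\w\xi=q(\xi)\,x\w Jx\w y\w Jy
\]
defines a quadratic form $q$ on $B_L$, independent of the basis. Its zeros are the
decomposable bivectors. The map $J$ induces an involution of $B_L$ preserving $q$, and so a
$q$-orthogonal eigenspace decomposition $B_L=B_L^+\oplus B_L^-$. The space $B_L^-$ has the
$q$-orthogonal basis
\[
x\w y-Jx\w Jy,\qquad x\w Jy+Jx\w y,
\]
and $q=2$ on both vectors. Thus $q$ is positive definite on $B_L^-$. The bivector
$\kappa_L=x\w Jx+y\w Jy\in B_L^+$ is independent of the unitary basis, and $q(\kappa_L)=2$.

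Regarding alternating forms as linear functionals on bivectors, put
\[
K_L=\{\xi\in B_L\mid\om(\xi)=0\text{ for all }\om\in E\}.
\]

\begin{lma}\label{sign}
The form $q$ is positive definite on $K_L$ for every $L\in\cl$.
\end{lma}

\begin{proof}
The pencil $P$ vanishes on $B_L$, so $K_L$ is the kernel of a linear map
\begin{equation}\label{eval}
B_L\to(E/P)^*
\end{equation}
from a space of dimension six to one of dimension five. Hence $K_L\ne0$. By
Lemma~\ref{regular}, $K_L$ contains no non-zero decomposable bivector, so $q$ is definite on
$K_L$.

Let $\cl^\pm$ be the set of those $L$ for which $K_L$ contains a bivector $\xi$ of unit
length with $\pm q(\xi)\ge0$. Each of these two sets is the image of a compact set, and so is
closed. By the previous paragraph they are disjoint and cover $\cl$. As $\cl$ is connected,
one of them is empty.

It remains to exclude that $q$ is negative definite on every $K_L$. In that case
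\eqref{eval} is injective on the positive definite space $B_L^-\oplus\R\kappa_L$ for every
$L$. The trivial vector bundle over $\cl$ with fibre $(E/P)^*$ then decomposes as
\[
B^-\oplus\R\oplus Q,
\]
where $Q$ has rank two. The map $x\w_\C y\mapsto x\w y-Jx\w Jy$ identifies $B^-$ with the
real bundle underlying the complex line bundle with fibres $\bigwedge_\C^2L$, whose first
Chern class is $-h$. So the first Pontryagin class of $B^-$ is $h^2$. The bundle $Q$ is
orientable, since $\cl$ is simply connected. Its rational Euler class is $mh$ for some
$m\in\mathbb{Q}$, and its first Pontryagin class is $m^2h^2$. The sum being trivial, we get
$(1+m^2)h^2=0$ in $H^4(\cl;\mathbb{Q})$, a contradiction.
\end{proof}

Now let $0\le t\le1$. Since $D_tP\subset P$, the space $E_t=P+D_tE$ has dimension at most
seven. Suppose that all its elements vanish on a decomposable bivector $\xi=x\w y$. Then
$\Om(x,y)=0$, because $P\subset E_t$. So $x$ and $y$ lie in some $L\in\cl$, and we may write
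$\xi=\xi^++\xi^-$ with $\xi^\pm\in B_L^\pm$. For every $\om\in E$,
\[
0=(D_t\om)(\xi)=\om(\xi^++t\xi^-),
\]
that is, $\xi^++t\xi^-\in K_L$. On the other hand, $q(\xi^+)+q(\xi^-)=q(\xi)=0$, and so
\[
q(\xi^++t\xi^-)=-(1-t^2)\,q(\xi^-)\le0 .
\]
Lemma~\ref{sign} gives $\xi^++t\xi^-=0$, whence $\xi^+=0$. Then $q(\xi^-)=0$, and so
$\xi^-=0$ as well. Thus $x$ and $y$ are linearly dependent over $\R$. By
Lemma~\ref{regular}, $E_t$ is a regular system. \qed

\end{document}
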